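\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{remarks}{{\flushleft {\bf Remarks.}}}{}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\dist}{\operatorname{dist}}

\title[Haff's law for inhomogeneous granular gases]{From dissipative to isolated containers: Haff's law for inhomogeneous granular gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the free cooling of a spatially inhomogeneous gas of inelastic hard spheres, for data of any size and any restitution coefficient $e<1$. For the Boltzmann equation with three classes of dissipative walls, we prove that the kinetic energy is at most $C/t^2$ as long as the solution exists, with $C$ independent of the data and of the mean free path. We then consider rough walls which conserve energy, and prove the two-sided Haff's law for the equation with spatially mollified collisions. Finally, we show that velocity moments of order slightly above two are non-increasing, and deduce a time-integrated decay estimate for the local temperature.
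\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Dilute assemblies of macroscopic grains, such as agitated powders, dust clouds and planetary rings, behave like gases whose collisions dissipate kinetic energy \cite{BP,CHMR,Vi}. Left alone, such a gas cools. The term \emph{Haff's law} refers to the prediction \cite{Ha} that, for a constant restitution coefficient, its energy decays like $t^{-2}$.

We work with the \emph{kinetic description} of the gas by the inelastic Boltzmann equation in a bounded container $\Omega\subset\R^d$,
\[
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad E(t):=\int_{\Omega\times\R^d}|v|^2f(t,x,v)\,dx\,dv .
\]
For spatially homogeneous solutions, Haff's law was proved by Mischler and Mouhot \cite{MM}, following the Cauchy theory of \cite{MMR}. Alonso and Lods \cite{AL} extended it to variable restitution. A cooling gas, however, spontaneously develops shear and clusters \cite{GZ}, and much less is known once $f$ depends on $x$. Solutions have been constructed near vacuum \cite{Al} and in one dimension \cite{BePu}, and the bound $E\lesssim t^{-2}$ holds for the linear equation with fixed scatterers \cite{DN}. The closest earlier result is due to Alonso, Lods and Tristani \cite{ALT}. They obtain Haff's law on the torus for nearly elastic collisions and data close to the homogeneous cooling state. To our knowledge, for large inhomogeneous data in dimension $d\ge2$ even the convergence $E(t)\to0$ has been open.

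The difficulty is that collisions dissipate only the velocity fluctuations at a given point, so the dissipation vanishes on every monokinetic flow. There is no $H$-theorem, and no upper or lower bound on the density. One may count on the walls to stop the flow, but one must then show that collisions, however frequent, cannot keep the energy away from them.

In Section \ref{sec:kinetic} we describe the model and bound the collisional change of \emph{every} observable with bounded second velocity derivatives by the energy dissipation. This allows us to use multipliers designed for the collisionless gas, which we call escape functions.

Section \ref{sec:dissipative} treats \emph{dissipative containers}. Its main result, Theorem \ref{thm:main}, is the universal bound
\[
E(t)\le \frac{C}{t^2},
\]
where $C$ depends only on the container and on the restitution coefficient. The bound holds in any container with uniformly absorbing walls, in any polyhedron with frictionless inelastic walls, and in a rough strictly convex container with an arbitrarily small absorbing patch. It is an a priori estimate, valid on the whole interval of existence. We do not address the Cauchy problem for the Boltzmann equation.

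In Section \ref{sec:isolated} we pass to \emph{isolated containers}, where the walls are rough but conserve energy, and all the cooling is due to collisions. Here we let grains collide within a fixed, arbitrarily small distance. Solutions of this mollified equation are global, and Theorem \ref{thm:isolated} gives the full Haff's law,
\[
c(1+t)^{-2}\le E(t)\le C(1+t)^{-2}.
\]
For the unmollified equation in an isolated container, the decay of $E$ remains open. We close with an estimate for its thermal part, Theorem \ref{thm:moments}, which rests on the monotonicity of superquadratic moments.

\section{A kinetic description of cooling}\label{sec:kinetic}

\subsection{Collisions and walls}
Let $d\ge2$ and $0\le e<1$. Two grains with relative velocity $g=v-v_*$ and impact direction $\nu\in\Sp$ leave a collision with velocities
\[
v'=v-\frac{1+e}2(g\cdot\nu)\nu,\qquad v_*'=v_*+\frac{1+e}2(g\cdot\nu)\nu .
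\]
Momentum is conserved, and $|v|^2+|v_*|^2$ drops by $\frac{1-e^2}2(g\cdot\nu)^2$. We normalize the uniform measure $d\nu$ by $\int|g\cdot\nu|\,d\nu=|g|$, so that $\int|g\cdot\nu|^3d\nu=\frac2{d+1}|g|^3$. The collision operator acts on a test function by
\begin{equation}\label{eq:Q}
Q[\varphi]:=\frac12\iint|g\cdot\nu|\big(\varphi(x,v')+\varphi(y,v_*')-\varphi(x,v)-\varphi(y,v_*)\big)\,d\nu\,dP ,
\end{equation}
where $P$ is one of the two pair measures
\begin{subequations}
\begin{align}
dP&=\kappa(t,x)f(t,x,v)f(t,x,v_*)\,dx\,dv\,dv_*\quad\text{on }\{y=x\},\label{eq:B}\\
dP&=r(x,y)f(t,x,v)f(t,y,v_*)\,dx\,dy\,dv\,dv_* .\label{eq:M}
\end{align}
\end{subequations}
The choice \eqref{eq:B} gives the \emph{Boltzmann equation}. The total mass is normalized to one, and $\kappa$ is the inverse Knudsen number. We allow any measurable $\kappa\ge0$, which may depend on the solution, as a pair correlation factor does.

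The choice \eqref{eq:M} gives the \emph{mollified equation}, of the type introduced by Morgenstern and Povzner \cite{Mo,Po}. It is the equation approximated by direct simulation Monte Carlo on a fixed grid, cf.\ \cite{Wa}. We assume that for some $r_0,r_1,\ell>0$,
\begin{equation}\label{eq:r}
0\le r(x,y)=r(y,x)\le r_1,\qquad r(x,y)\ge r_0\quad\text{if }|x-y|\le\ell .
\end{equation}

In both cases the dissipation rate is
\begin{equation}\label{eq:D}
D(t):=-Q[|v|^2]=\frac\delta4\int|g|^3\,dP,\qquad \delta:=\frac{2(1-e^2)}{d+1}\in(0,1).
\end{equation}
We write $M_p(t):=\int|v|^pf\,dx\,dv$, so that $E=M_2$ and $M_3\ge E^{3/2}$.

The container $\Omega$ is a bounded Lipschitz domain. Let $\Sigma_+$ be the set of $(x,v)$ such that the outer normal $n(x)$ is defined at $x\in\partial\Omega$ and $v\cdot n(x)>0$. A grain arriving at $(x,v)\in\Sigma_+$ is sent back with a velocity drawn from a probability law $K(x,v;dw)$ on $\{w\cdot n\le0\}$. We set $K\varphi(x,v):=\int\varphi(x,w)K(x,v;dw)$, and assume throughout that the walls supply no energy: $K|v|^2\le|v|^2$.

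A function $\varphi(t,x,v)$ is \emph{admissible} if it is $C^1$ up to the boundary, $|\varphi|+|\partial_t\varphi|+|\nabla_x\varphi|\lesssim1+|v|^2$, and $\nabla_v\varphi$ is Lipschitz in $v$, uniformly in $(t,x)$.

\begin{definition}\label{def:sol}
A solution on $[0,T)$ is a family of probability densities $f(t)$ with finite energy, together with a measure $\Gamma\ge0$ on $(0,T)\times\Sigma_+$, such that for all $0\le t_0<t_1<T$,
\[
\int_0^{t_1}(M_3+D)\,dt+\int_{(0,t_1)\times\Sigma_+}(1+|v|^2)\,d\Gamma<\infty,
\]
and for every admissible $\varphi$,
\begin{equation}\label{eq:weak}
\begin{split}
\Big[\int\varphi f\,dx\,dv\Big]_{t_0}^{t_1}&=\int_{t_0}^{t_1}\Big(\int(\partial_t\varphi+v\cdot\nabla_x\varphi)f\,dx\,dv+Q[\varphi]\Big)dt\\
&\quad+\int_{(t_0,t_1)\times\Sigma_+}(K\varphi-\varphi)\,d\Gamma .
\end{split}
\end{equation}
\end{definition}

Classical solutions which decay fast enough in $v$ satisfy this definition, with $\Gamma$ the flux $(v\cdot n)f$ onto the wall. Differential inequalities below are understood in the integrated form \eqref{eq:weak}.

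\subsection{A priori estimates}
We begin with the bound on the collision term. In one dimension, a related control of the collision operator by its dissipation is used by Jabin and Rey \cite{JR}.

\begin{lemma}\label{lem:Q}
Consider the Boltzmann equation \eqref{eq:B}. If $\nabla_v\varphi$ is $\Lambda$-Lipschitz in $v$, then
\[
|Q[\varphi]|\le\frac\Lambda\delta\,D .
\]
\end{lemma}

\begin{proof}
Put $V=(v+v_*)/2$, $h=g/2$ and $h'=(v'-v_*')/2$, so that $|h'|\le|h|$. Since $y=x$ and momentum is conserved, the bracket in \eqref{eq:Q} equals $\Delta(h')-\Delta(h)$, where
\begin{equation}\label{eq:Delta}
\Delta(h):=\varphi(x,V+h)+\varphi(x,V-h)-2\varphi(x,V).
\end{equation}
Taylor's formula gives $|\Delta(h)|\le\Lambda|h|^2$. Hence the bracket is at most $\Lambda|g|^2/2$ in absolute value, and $|Q[\varphi]|\le\frac\Lambda4\int|g|^3dP$. Now use \eqref{eq:D}.
\end{proof}

\begin{definition}\label{def:escape}
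An escape function with constants $\Lambda>0$ and $\Lambda_w\ge0$ is an admissible $\psi(x,v)$, positively homogeneous of degree two in $v$, such that $\nabla_v\psi$ is $\Lambda$-Lipschitz in $v$ and
\begin{subequations}
\begin{align}
v\cdot\nabla_x\psi&\ge|v|^3&&\text{in }\Omega\times\R^d,\label{eq:esc1}\\
K\psi-\psi&\ge-\Lambda_w\big(|v|^2-K|v|^2\big)&&\text{on }\Sigma_+ .\label{eq:esc2}
\end{align}
\end{subequations}
\end{definition}

This notion involves the container alone. The use of a multiplier to gain a third moment from free transport goes back to the moment lemmas of Lions and Perthame \cite{LP}.

\begin{proposition}\label{prop:escape}
Suppose that the container has an escape function, and set $A:=\max\{\Lambda/\delta,\Lambda_w\}$. Then every solution of the Boltzmann equation on $[0,T)$ satisfies
\begin{equation}\label{eq:haff}
E(t)\le3\Big(E(0)^{-1/2}+\frac t{3A}\Big)^{-2}\le\frac{27A^2}{t^2},\qquad0<t<T .
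\end{equation}
\end{proposition}

\begin{proof}
Take $\varphi=A|v|^2-\psi$ in \eqref{eq:weak}. Lemma \ref{lem:Q} gives $Q[\varphi]\le0$, and \eqref{eq:esc2} gives $K\varphi\le\varphi$. Thus by \eqref{eq:esc1},
\[
\frac d{dt}\int\varphi f\,dx\,dv\le-M_3\le-E^{3/2}.
\]
By homogeneity, $|\psi|\le\Lambda|v|^2/2\le A|v|^2/2$. Therefore $Y:=\frac2{3A}\int\varphi f$ satisfies
\[
\frac E3\le Y\le E,\qquad Y'\le-\frac2{3A}Y^{3/2}.
\]
Integration yields $Y(t)^{-1/2}\ge E(0)^{-1/2}+t/(3A)$, which implies \eqref{eq:haff}.
\end{proof}

\section{Time-asymptotic behavior in a dissipative container}\label{sec:dissipative}

In this section we construct escape functions for three kinds of walls.

\subsection{Absorbing walls}
The simplest walls remove, on average, a fixed fraction $\delta_w>0$ of the incident energy:
\begin{equation}\label{eq:Wa}
K|v|^2\le(1-\delta_w)|v|^2\quad\text{on }\Sigma_+ .
\end{equation}

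\begin{lemma}\label{lem:a}
If $\Omega\subset B(0,L)$ and \eqref{eq:Wa} holds, then $\psi=(x\cdot v)|v|$ is an escape function with $\Lambda=2L$ and $\Lambda_w=2L/\delta_w$.
\end{lemma}

\begin{proof}
We have $v\cdot\nabla_x\psi=|v|^3$. For a unit vector $w$, put $\omega=v/|v|$ and $c=\omega\cdot w$. Then
\[
\nabla_v^2\psi(w,w)=x\cdot\big(2cw+(1-c^2)\omega\big),\qquad|2cw+(1-c^2)\omega|^2=1+6c^2-3c^4\le4 .
\]
Finally, $|K\psi-\psi|\le2L|v|^2\le\frac{2L}{\delta_w}(|v|^2-K|v|^2)$.
\end{proof}

\subsection{Frictionless walls}
A smooth inelastic wall acts only on the normal component of the velocity,
\begin{equation}\label{eq:Wb}
v\mapsto v-(1+e_w)(v\cdot n)n,\qquad0\le e_w<1 .
\end{equation}
The energy loss $(1-e_w^2)(v\cdot n)^2$ is quadratic in $v\cdot n$, whereas the jump of $(x\cdot v)|v|$ is linear. We therefore replace $v|v|$ by a vector field which is flat across all grazing directions at once.

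\begin{lemma}\label{lem:b}
A bounded polyhedron, convex or not, with the wall law \eqref{eq:Wb} has an escape function.
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_m$ be the normals to the faces and $H_j=n_j^\perp$. Let $\mathcal S$ be the finite family of all intersections of the $H_j$, including $\R^d$, and let $\Pi_S$ be the orthogonal projection onto $S\in\mathcal S$. By linear algebra there is $C_0\ge1$ such that
\[
\dist(v,S\cap H_j)^2\le C_0\dist(v,S)^2\qquad\text{for all }j,\ v\in H_j,\ S\in\mathcal S .
\]

\noindent{\bf Step 1}. We rank the subspaces near a given direction. Set
\[
\varepsilon_d=0,\qquad\varepsilon_{k-1}=(C_0+1)(\varepsilon_k+2\gamma)+\gamma ,
\]
where $\gamma>0$ is so small that $\varepsilon_0+\gamma\le1/2$. For $v\ne0$ define
\[
s_S(v):=\varepsilon_{\dim S}-\frac{\dist(v,S)^2}{|v|^2},\qquad\bar s(v):=\max_{S\in\mathcal S}s_S(v)\ge s_{\R^d}(v)=0 .
\]
We claim that
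\begin{equation}\label{eq:gap}
s_S(v)<\bar s(v)-2\gamma\qquad\text{if }v\in H_j\setminus\{0\}\text{ and }S\not\subset H_j .
\end{equation}
Suppose not, and let $k=\dim S$. Then $s_S(v)\ge-2\gamma$, that is, $\dist(v,S)^2\le(\varepsilon_k+2\gamma)|v|^2$. Since $S\cap H_j$ has dimension $k-1$,
\[
\bar s(v)\ge s_{S\cap H_j}(v)\ge\varepsilon_{k-1}-C_0(\varepsilon_k+2\gamma)=\varepsilon_k+3\gamma\ge s_S(v)+3\gamma ,
\]
a contradiction.

\medskip\noindent{\bf Step 2}. Choose a smooth $\vartheta:\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\gamma,\infty)$. Set
\[
w_S:=\prod_{S'\in\mathcal S}\vartheta(s_{S'}-s_S),\qquad b(v):=2|v|\sum_{S\in\mathcal S}w_S(v)\,\Pi_Sv,\qquad\psi:=x\cdot b(v).
\]
The field $b$ is homogeneous of degree two and smooth away from the origin, so $\nabla b$ is Lipschitz. A subspace $S$ which attains $\bar s(v)$ has $w_S(v)=1$ and $|\Pi_Sv|^2\ge|v|^2/2$. Hence
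\[
v\cdot\nabla_x\psi=2|v|\sum_Sw_S|\Pi_Sv|^2\ge|v|^3 .
\]

\noindent{\bf Step 3}. It remains to check the wall condition. By continuity, the inequalities \eqref{eq:gap} persist near any point of $H_j\setminus\{0\}$. There, $w_S$ vanishes for $S\not\subset H_j$, and $\bar s$ is attained by a subspace of $H_j$.

For $S\subset H_j$, the product defining $w_S$ may then be restricted to $S'\subset H_j$. Indeed, if the restricted product is nonzero, then $s_S>\bar s-\gamma$, and the omitted factors equal $1$. When $S\subset H_j$, both $s_S(v)$ and $\Pi_Sv$ are invariant under reflection of $v$ across $H_j$. It follows that
\[
(n_j\cdot\nabla)b=0\quad\text{on }H_j,\qquad\text{and so}\qquad|b(v)-b(\Pi_{H_j}v)|\le C(v\cdot n_j)^2 .
\]
On a face with normal $n_j$, the law \eqref{eq:Wb} preserves $\Pi_{H_j}v$ and does not increase $|v\cdot n_j|$. Thus $|K\psi-\psi|\le C(v\cdot n_j)^2$, which gives \eqref{eq:esc2}.
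\end{proof}

\subsection{Rough walls}
Now let $\Omega$ be strictly convex, with $C^2$ boundary. A rough wall re-emits a grain in a random direction, according to the cosine law $\lambda_x(d\omega):=c_d(\omega\cdot n(x))_-\,d\omega$, a probability measure on $\Sp$:
\begin{equation}\label{eq:Wc}
K\varphi(x,v)=\int\varphi\big(x,\alpha(x)|v|\omega\big)\,\lambda_x(d\omega),\qquad\alpha\in C(\partial\Omega),\quad0<\alpha\le1 .
\end{equation}
Our multiplier is built from exit times, as are the Lyapunov functions of Bernou \cite{Be} for the collisionless gas. We allow an exceptional ball $B$, which will be needed in Section \ref{sec:isolated}.

\begin{lemma}\label{lem:c}
Let $B$ be empty or an open ball meeting $\Omega$. Assume that $\alpha\not\equiv1$ or $B\ne\emptyset$. Then there is an admissible $\psi(x,v)$, homogeneous of degree two in $v$, such that
\[
v\cdot\nabla_x\psi\ge\big(1-C\mathbf 1_B(x)\big)|v|^3,\qquad K\psi\ge\psi\quad\text{on }\Sigma_+ .
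\]
\end{lemma}

\begin{proof}
{\bf Step 1}. We first find a continuous multiplier. Fix $0\le\beta\in C_c^\infty(B\cap\Omega)$, with $\beta\not\equiv0$ if $B\neq\emptyset$. By strict convexity, the exit time
\[
\tau(x,\omega):=\max\{s\ge0:x+s\omega\in\overline\Omega\}
\]
is continuous on $\overline\Omega\times\Sp$ and vanishes on $\Sigma_+$. Put $q(s):=\exp\big(-\int_0^s\beta(x+\sigma\omega)\,d\sigma\big)$, and for $h\in C(\partial\Omega)$ define
\[
\chi(x,\omega):=\int_0^\tau q(s)\,ds+q(\tau)\,h(x+\tau\omega).
\]
Then $\chi$ is continuous, $\omega\cdot\nabla_x\chi=-1+\beta\chi$ along lines, and $\chi=h$ on $\Sigma_+$. We choose $h$ so that
\begin{equation}\label{eq:h}
h(x)=1+\alpha(x)^2\int\chi(x,\omega)\,\lambda_x(d\omega).
\end{equation}
This equation has the form $h=h_0+\mathcal Th$ in $C(\partial\Omega)$, with the positive operator
\[
\mathcal Th(x):=\alpha(x)^2\int q(\tau)\,h(x+\tau\omega)\,\lambda_x(d\omega),\qquad\mathcal T1\le\alpha^2\le1 .
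\]
From every $x\in\partial\Omega$, a nonempty open set of inward rays meets $\{\beta>0\}$ or ends in $\{\alpha<1\}$. Hence $\mathcal T^21<1$ everywhere. By compactness $\|\mathcal T^2\|<1$, so \eqref{eq:h} has a solution.

\medskip\noindent{\bf Step 2}. Next we smooth $\chi$. Assume $0\in\Omega$. Replace $\chi$ by $\chi((1-\varepsilon)x,\omega)$, and mollify in $x$ at a scale much smaller than $\varepsilon$. As $\varepsilon\to0$, this approximates both $\chi$ and $\omega\cdot\nabla_x\chi$ uniformly on $\overline\Omega\times\Sp$. The new function has a continuous $x$-gradient, so a sufficiently fine mollification in $\omega$ preserves both approximations. We obtain a smooth $\tilde\chi$ with
\[
|\tilde\chi-\chi|\le\tfrac12,\qquad\omega\cdot\nabla_x\tilde\chi\le-\tfrac12+\beta\chi .
\]
Then $\psi:=-2|v|^2\tilde\chi(x,v/|v|)$ satisfies the first inequality of the lemma. On $\Sigma_+$, \eqref{eq:h} gives
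\[
K\psi-\psi\ge2|v|^2\Big(h-\alpha^2\int\chi\,d\lambda_x-1\Big)=0 .\qedhere
\]
\end{proof}

These three constructions give the main result of the section.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $0\le e<1$. Assume that one of the following holds.
\begin{enumerate}
\item[(i)] $\Omega\subset B(0,L)$ is a Lipschitz domain with absorbing walls \eqref{eq:Wa}.
\item[(ii)] $\Omega$ is a bounded polyhedron with frictionless inelastic walls \eqref{eq:Wb}.
\item[(iii)] $\Omega$ is a bounded, strictly convex $C^2$ domain with rough walls \eqref{eq:Wc}, and $\alpha\not\equiv1$.
\end{enumerate}
Then there is a constant $C$, depending only on $e$ and on the container, such that every solution of the inelastic Boltzmann equation on $[0,T)$, with any $\kappa\ge0$, satisfies
\[
E(t)\le\frac C{t^2},\qquad0<t<T .
\]
In case {\rm(i)} one may take $C=108L^2/\min\{\delta,\delta_w\}^2$.
\end{theorem}

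\begin{proof}
Apply Proposition \ref{prop:escape} with the escape function of Lemma \ref{lem:a}, Lemma \ref{lem:b}, or Lemma \ref{lem:c} with $B=\emptyset$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item No bound which is uniform in the data can have a better rate. For constant $\kappa$ and scale-invariant walls, such as \eqref{eq:Wb} and \eqref{eq:Wc}, the map
\begin{equation}\label{eq:scale}
f\mapsto\mu^{-d}f(\mu t,x,v/\mu)
\end{equation}
preserves solutions and replaces $E(t)$ by $\mu^2E(\mu t)$. The supremum of $t^2E(t)$ over all solutions defined at time $t$ is therefore independent of $t$.
\item Flat faces cannot simply be dropped from (ii). In a ball with frictionless walls the angular momentum is conserved, and a rotating gas does not come to rest.
\item The bound is uniform as the mean free path tends to zero, so it passes to any hydrodynamic limit at fixed $e$.
\end{enumerate}
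\end{remarks}

\section{From dissipative to isolated containers}\label{sec:isolated}

Throughout this section $\Omega$ is a bounded, strictly convex $C^2$ domain, and the wall law is \eqref{eq:Wc} with $\alpha\equiv1$. Collisions are given by \eqref{eq:M}, \eqref{eq:r}. Reflections now preserve the speed of each grain, so that $E'=-D$.

\subsection{Global existence of solutions}
The construction follows the homogeneous theory \cite{DB,MMR}. We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\|h\|_k=\int\langle v\rangle^k|h|\,dx\,dv$.

\begin{proposition}\label{prop:exist}
Every probability density $f_0$ with $\|f_0\|_4<\infty$ is the initial value of a solution on $[0,\infty)$.
\end{proposition}

\begin{proof}
Consider first a single grain without collisions, and extend $n$ to a $C^1$ field. At each reflection, $-n(x)\cdot v/|v|$ increases on average by at least a dimensional constant. Between reflections it changes at a rate $O(|v|)$. The expected number of reflections up to time $t$ is therefore $O(1+t|v|)$.

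This process preserves $|v|$ and Lebesgue measure \cite{CPSV}. It thus defines a positive, strongly continuous contraction semigroup $S(t)$ for each norm $\|\cdot\|_k$. Suppose that
\[
f(t)=S(t)f_0+\int_0^tS(t-s)F(s)\,ds .
\]
Summing the increments of $\varphi$ along paths gives \eqref{eq:weak}, with $\int F\varphi$ in place of $Q[\varphi]$. The measure $\Gamma$ counts reflections. It is linear in $(f_0,F)$, and on $(0,T)$,
\begin{equation}\label{eq:flux}
\int\langle v\rangle^k\,d|\Gamma|\le C_T\Big(\|f_0\|_{k+1}+\int_0^T\|F\|_{k+1}\,dt\Big).
\end{equation}

Let $Q_N$ be the symmetric bilinear collision operator restricted to $|g|\le N$. It is bounded for $\|\cdot\|_4$, and $Q_N(f,f)+r_1Nf\ge0$ for probability densities $f$. Picard iteration with the damped semigroup $e^{-r_1Nt}S(t)$ gives a local solution $f_N\ge0$ of unit mass, with $\Gamma_N\ge0$ and non-increasing energy. Since $|v'|^4+|v_*'|^4\le(|v|^2+|v_*|^2)^2$, we have $M_4'\le2r_1EM_3$. Hence $f_N$ is global, and $\|f_N\|_4\le C_T$ on $[0,T]$, uniformly in $N$.

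For $N<N'$, put $h=f_N-f_{N'}$ and $G=f_N+f_{N'}$. If $|\sigma|\le1$ and $\sigma h=|h|$, the inequality $\langle v'\rangle^2+\langle v_*'\rangle^2\le\langle v\rangle^2+\langle v_*\rangle^2$ yields
\[
\int Q_N(G,h)\,\sigma\langle v\rangle^2\le r_1\int|g|\,\langle v_*\rangle^2G(y,v_*)\,|h(x,v)|\le C_T\|h\|_2 .
\]
Moreover $\|(Q_{N'}-Q_N)(f_{N'},f_{N'})\|_2\le C_T/N$. As $S(t)$ is a contraction,
\[
\frac d{dt}\|h\|_2\le C_T\big(\|h\|_2+N^{-1}\big).
\]
By Gronwall's lemma and interpolation, $f_N$ converges in $\|\cdot\|_3$, uniformly on $[0,T]$, to some $f$ with $\|f\|_4\le C_T$. Then $Q_N(f_N,f_N)\to Q(f,f)$ in $\|\cdot\|_2$, and $\|Q(f,f)\|_3\le C_T$. So $f$ satisfies Duhamel's formula with $F=Q(f,f)$. By \eqref{eq:flux}, its flux $\Gamma=\lim\Gamma_N$ is nonnegative and has the required integrability.
\end{proof}

\subsection{Two-sided decay of the energy}
Colliding grains now occupy different positions, so Lemma \ref{lem:Q} has to be replaced. We have $|v'-v|=|v_*'-v_*|\le|g|$ and $|v'|,|v_*'|\le|v|+|v_*|$. H\"older's inequality and $r\le r_1$ therefore give
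\begin{subequations}
\begin{align}
|Q[\varphi]|&\le C\Lambda D^{2/3}&&\text{if }|\nabla_v\varphi|\le\Lambda,\label{eq:Q1}\\
|Q[\varphi]|&\le C\Lambda D^{2/3}M_3^{1/3}&&\text{if }|\nabla_v\varphi|\le\Lambda|v| .\label{eq:Q2}
\end{align}
\end{subequations}
The next lemma says that a fixed fraction of the energy is lost within a bounded number of crossing times.

\begin{lemma}\label{lem:step}
There are $T_*>0$ and $\eta\in(0,1)$, depending only on $\Omega$, $e$ and $r$, such that every global solution with $E(0)=1$ satisfies $E(T_*)\le1-\eta$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $(f_k,\Gamma_k)$ with $E_k(0)=1$ and $\int_0^kD_k\,dt<1/k$. Below, $T>0$ is arbitrary and fixed, and limits are taken as $k\to\infty$.

\medskip\noindent{\bf Step 1}. Few grains of moderate speed reach the wall: for $0<a<b$,
\begin{equation}\label{eq:noflux}
\Gamma_k\big(\{t\le T,\ a\le|v|\le b\}\big)\to0 .
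\end{equation}
Fix $(t_0,x_0,U)\in[0,T]\times\partial\Omega\times[a,b]$. Choose distinct unit vectors $\omega_1,\omega_2$ with $\omega_i\cdot n(x_0)<0$. Take $s>0$ so small that $sU<\ell/2$ and $z_i:=x_0+sU\omega_i\in\Omega$. Choose functions
\[
0\le\Phi_i\in C_c^\infty\big((\Omega\cap B(x_0,\ell/2))\times\R^d\big),\qquad\Phi_i(z_i,U\omega_i)>0,
\]
whose velocity supports are disjoint. By \eqref{eq:r} and \eqref{eq:D},
\begin{equation}\label{eq:prod}
D_k(t)\ge c\int\Phi_1f_k(t)\int\Phi_2f_k(t).
\end{equation}

For $0\le t\le t_1$, the function $\varphi_i:=\Phi_i(x+(t_1-t)v,v)$ is nonnegative and solves the free transport equation. It vanishes on $\Sigma_+$ by convexity. Also, $K\varphi_i$ is a continuous function of $(t_1,t,x,|v|)$, positive at $(t_0+s,t_0,x_0,U)$. Hence $K\varphi_i\ge c$ and $t<t_1$ whenever $(t,x,|v|)$ lies in a neighborhood $\mathcal U$ of $(t_0,x_0,U)$ and $t_1$ lies in an interval $I$ around $t_0+s$.

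From \eqref{eq:weak} and \eqref{eq:Q1} we find
\[
\int\Phi_if_k(t_1)\ge c\,\Gamma_k(\mathcal U)-o(1),\qquad i=1,2,
\]
uniformly for $t_1\in I$. Integrating \eqref{eq:prod} over $I$ shows that $\Gamma_k(\mathcal U)\to0$. A finite covering gives \eqref{eq:noflux}.

\medskip\noindent{\bf Step 2}. Almost all of the mass is slow:
\begin{equation}\label{eq:slow}
\sup_{0\le t\le T}\int|v|f_k(t)\to0 .
\end{equation}
Let $0\le\zeta\in C_c^\infty(0,\infty)$, and let $\vartheta\in C_c^\infty(\R^d)$ equal $1$ on $\overline\Omega$. For $t_0\le T$, the function
\[
\varphi:=\zeta(|v|)\,\vartheta\big(x-(t-t_0)v\big)
\]
solves the free transport equation. It vanishes on $\overline\Omega\times\R^d$ at time $t_0+T'$, for some $T'$ depending only on $\zeta$ and $\vartheta$. Both $\varphi$ and $K\varphi$ are bounded and supported where $|v|\in\operatorname{supp}\zeta$. Thus \eqref{eq:weak}, \eqref{eq:Q1} and \eqref{eq:noflux} on $[0,T+T']$ give $\int\zeta f_k(t_0)\to0$, uniformly in $t_0$.

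If $\zeta=1$ on $[a,b]$, then $\int|v|f_k\le a+b\int\zeta f_k+1/b$, because $E_k\le1$. Since $a$ and $b$ are arbitrary, \eqref{eq:slow} follows.

\medskip\noindent{\bf Step 3}. The slow grains form an absorbing obstacle. Cover $\overline\Omega$ by finitely many balls of radius $\ell/4$ centered in $\Omega$. Along a subsequence, one of them carries initial mass at least $2m>0$. Let $B$ be the concentric ball of radius $\ell/2$.

Use in \eqref{eq:weak} a cutoff in $x$ which equals $1$ on the smaller ball and is supported in $B$. By \eqref{eq:slow}, for large $k$ the set $B\times\{|v|\le1/2\}$ has mass at least $m$ at all times $t\le T$. Hence $D_k\ge c\int_{B\times\{|v|\ge1\}}|v|^3f_k$. Speeds below $1$ are controlled by \eqref{eq:slow}, and we obtain
\begin{equation}\label{eq:ball}
\int_0^T\!\!\int_{B\times\R^d}|v|^3f_k\,dx\,dv\,dt\to0 .
\end{equation}

\noindent{\bf Step 4}. The fast grains cannot avoid this obstacle. Take $\psi$ from Lemma \ref{lem:c} for the ball $B$, and set $J_k:=\int_0^T\int|v|^3f_k$. By \eqref{eq:weak}, \eqref{eq:Q2} and \eqref{eq:ball},
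\[
J_k\le C_\psi+o(1)+C\Big(\int_0^TD_k\,dt\Big)^{2/3}J_k^{1/3},
\]
where $C_\psi$ bounds the two endpoint terms and does not depend on $T$. Thus $\limsup J_k\le C_\psi$. On the other hand, $J_k\ge TE_k(T)^{3/2}\to T$. For $T>C_\psi$ this is a contradiction.
\end{proof}

\begin{theorem}\label{thm:isolated}
Let $d\ge2$ and $0\le e<1$. Let $\Omega$ be a bounded, strictly convex $C^2$ domain with the energy-conserving walls \eqref{eq:Wc}, $\alpha\equiv1$. There is $C=C(\Omega,e,r)$ such that every global solution of the mollified equation \eqref{eq:M}, \eqref{eq:r} satisfies
\[
\Big(\frac1{M_1(0)}+2r_1t\Big)^{-2}\le E(t)\le\min\Big\{E(0),\frac C{t^2}\Big\},\qquad t>0 .
\]
\end{theorem}

\begin{proof}
For the upper bound, let $Z:=E^{-1/2}$, which is non-decreasing. Define $t_0=0$ and $t_{j+1}=t_j+T_*Z(t_j)$, so that $t_j\to\infty$. The equation is invariant under time shifts and under \eqref{eq:scale}. Lemma \ref{lem:step} therefore gives
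\[
Z(t_{j+1})\ge\Big(1+\frac\eta2\Big)Z(t_j)=Z(t_j)+\frac\eta{2T_*}(t_{j+1}-t_j).
\]
Summing, we get $t_j\le2T_*Z(t_j)/\eta$. For $t\in[t_j,t_{j+1}]$ it follows that
\[
t\le t_j+T_*Z(t_j)\le\frac{3T_*}\eta Z(t),
\]
which is the claim with $C=(3T_*/\eta)^2$.

For the lower bound, take $\varphi=(\varepsilon^2+|v|^2)^{1/2}$ in \eqref{eq:weak} and let $\varepsilon\to0$. The wall term vanishes, so $M_1'=Q[|v|]$. By conservation of momentum,
\[
|v'|+|v_*'|\ge|v+v_*|\ge|v|+|v_*|-2\min\{|v|,|v_*|\}.
\]
Since $|g|\le2\max\{|v|,|v_*|\}$, we obtain
\[
M_1'\ge-2\int|v||v_*|\,dP\ge-2r_1M_1^2 .
\]
Integrate, and use $E\ge M_1^2$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item Neither bound assumes anything about the density. Clusters and vacuum may form, but they do not change the exponent.
\item The constants are not uniform when $r$ tends to a Dirac mass. The theorem therefore does not cover the Boltzmann equation in an isolated container.
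\end{enumerate}
\end{remarks}

\section{Epilogue: dissipation and higher moments}\label{sec:epilogue}

We return to the Boltzmann equation, and now assume only that the walls never increase the speed of a grain. This includes specular and rough elastic walls, and the argument applies equally on the torus. Let $\rho=\int f\,dv$ and $\rho u=\int vf\,dv$. The thermal energy is
\[
\Theta(t):=\int|v-u(t,x)|^2f\,dx\,dv .
\]
The dissipation alone does not control $\Theta$, because the energy might be carried by a vanishing mass of fast grains. Povzner-type inequalities, as in \cite{GPV}, contain products of local moments which we cannot integrate in $x$. For exponents close to two, no such terms are needed.

\begin{theorem}\label{thm:moments}
Let $\varepsilon=\delta/5$ and $p=2+\varepsilon$. For every solution of the Boltzmann equation on $[0,T)$ with $M_p(0)<\infty$, the moment $M_p(t)$ is non-increasing. If moreover $\kappa\ge\kappa_0>0$, then
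\[
\int_0^T\Theta(t)^{2+1/\varepsilon}\,dt\le\frac{4|\Omega|}{\delta\kappa_0}\,E(0)\,\big(2^pM_p(0)\big)^{1/\varepsilon}.
\]
\end{theorem}

\begin{proof}
The function $\varphi_N(v):=\int_0^{|v|}s\min\{s,N\}^\varepsilon\,ds$ is admissible. The eigenvalues of its Hessian lie between $\min\{|v|,N\}^\varepsilon$ and $1+\varepsilon$ times this number. In the notation of \eqref{eq:Delta},
\[
\Delta(h)=\int_{-1}^1(1-|s|)\,\nabla^2\varphi_N(V+sh)(h,h)\,ds .
\]
For $h\neq0$, set $R:=\min\{|V|+|h|,N\}$ and $\varrho(s):=|V+sh|/(|V|+|h|)\le1$. Then
\[
\Delta(h')\le(1+\varepsilon)R^\varepsilon|h'|^2,\qquad\Delta(h)\ge R^\varepsilon|h|^2\int_{-1}^1(1-|s|)\varrho(s)^\varepsilon\,ds .
\]

Let $s_0\in\R$ minimize $|V+sh|$. Considering the cases $|V|\ge2|h|$ and $|V|<2|h|$, we find $\varrho(s)\ge\frac13\min\{1,|s-s_0|\}$. Since $\varrho^\varepsilon\ge1+\varepsilon\log\varrho$, the last integral is at least $1-\varepsilon(2+\log3)\ge1-4\varepsilon$. We also have $\int|g\cdot\nu||h'|^2d\nu=(1-\delta)|g||h|^2$. Therefore
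\[
\int|g\cdot\nu|\big(\Delta(h')-\Delta(h)\big)\,d\nu\le R^\varepsilon|g||h|^2\big((1+\varepsilon)(1-\delta)-1+4\varepsilon\big)\le0 .
\]
Thus $Q[\varphi_N]\le0$. Since also $K\varphi_N\le\varphi_N$, the integral $\int\varphi_Nf$ is non-increasing. Letting $N\to\infty$ proves the first assertion.

For the second, Jensen's inequality in $v_*$ and the Cauchy--Schwarz inequality in $v$ and in $x$ give
\[
D\ge\frac{\delta\kappa_0}4\int\rho\,|v-u|^3f\,dx\,dv\ge\frac{\delta\kappa_0}{4|\Omega|}\Big(\int|v-u|^{3/2}f\,dx\,dv\Big)^2 .
\]
By H\"older's inequality,
\[
\Theta^{2+1/\varepsilon}\le\Big(\int|v-u|^{3/2}f\Big)^2\Big(\int|v-u|^pf\Big)^{1/\varepsilon}.
\]
It remains to use $\int|v-u|^pf\le2^pM_p(0)$ and $\int_0^TD\,dt\le E(0)$.
\end{proof}

In particular, a global solution spends only a finite total time above any positive level of $\Theta$. What may survive in an isolated container is the energy of the mean flow, as the rotating gas in a ball shows.

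\end{document}
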